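# Universal theories of partially commutative metabelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which partially commutative metabelian groups have a decidable universal theory. The theory is undecidable already for the path on five vertices, which answers a question from the Kourovka Notebook in the negative. We also classify these groups, and the corresponding Lie algebras, up to universal equivalence for all finite defining graphs.

## 1. Introduction

Let $\Gamma$ be a finite simple graph with non-empty vertex set $X$. The *partially commutative metabelian group* $G(\Gamma)$ is given in the variety of metabelian groups by the generators $X$ and the relations
$$xy=yx,\quad\text{where } x \text{ and } y \text{ are adjacent in }\Gamma .$$
The *universal theory* of a group is the set of universal sentences true in it, with no constants other than the identity. Groups with the same universal theory are *universally equivalent*.

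Chapuis [2] proved that the universal theory of a free metabelian group is decidable. By contrast, Roman'kov [11] showed that solvability of equations with constants in non-abelian free metabelian groups is undecidable. The Kourovka Notebook [5, Problem 17.104] asks whether the universal theory of $G(\Gamma)$ is decidable. The survey [10, §1.2] lists the problem as open. It records positive answers for direct products of free abelian and free metabelian groups and for some groups universally equivalent to them, such as the group of the path on four vertices. It is also known that every $G(\Gamma)$ embeds in a metabelian group with decidable universal theory [3].

Universal equivalence has been studied for particular classes of graphs. Criteria were obtained for trees by Timoshenko [12], for cycles by Gupta and Timoshenko [4], and for forests whose components have at least three vertices by Bloshchitsyn and Timoshenko [1]. For partially commutative metabelian Lie algebras, trees were treated in [9] and cycles in [8].

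The aim of this paper is to solve both problems for arbitrary finite graphs. The answers are stated in terms of the lattice of intersections of minimal separators of $\Gamma$, and can be checked effectively. Section 2 introduces this lattice, and Section 3 relates it to homomorphisms. In Section 4 we prove decidability when a single clique represents all join-irreducible elements of the lattice. In Section 5 we show that the universal theory is undecidable in every other case (Theorem 5.2 and Corollary 5.3). Section 6 gives the general criterion for universal equivalence (Theorems 6.3 and 6.4). The only deep result used is Matiyasevich's theorem [6]: no algorithm decides whether a polynomial in several variables with integer coefficients has an integer root.

## 2. Preliminaries

We write $x\leftrightarrow y$ if the vertices $x$ and $y$ are adjacent, and $x\leftrightarrow Y$ if $x$ is adjacent to every vertex of $Y$. By $Y^\perp$ we denote the set of vertices that are equal or adjacent to each vertex of $Y$. A *clique* is a set $K$, possibly empty, with $K\subseteq K^\perp$. The vertices of $X^\perp$ are called *central*. The subgraph induced on $Y$ is $\Gamma(Y)$.

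**Definition 2.1.** Let $S\subseteq X$. A connected component $C$ of $\Gamma(X\setminus S)$ is *full* if every vertex of $S$ has a neighbour in $C$. The set $S$ is a *minimal separator* if there are at least two full components. The *closure* $\operatorname{cl}(Y)$ of $Y\subseteq X$ is the intersection of all minimal separators containing $Y$. It is $X$ if there are none.

One minimal separator may contain another, and $\varnothing$ is a minimal separator exactly when $\Gamma$ is disconnected. Let $\mathcal S(\Gamma)$ be the set of minimal separators and $\mathcal L(\Gamma)$ the lattice of closed sets. The meet in this lattice is the intersection, and the join is the closure of the union. We call $\operatorname{cl}(x)$ the *type* of the vertex $x$.

Let $\mathcal J=\mathcal J(\Gamma)$ be the set of join-irreducible elements of $\mathcal L(\Gamma)$. These are the closed sets $\alpha$ having a greatest proper closed subset, which we denote by $\alpha_*$. The vertices of type $\alpha$ are exactly those of $\alpha\setminus\alpha_*$, and every set with closure $\alpha$ contains one. Each closed set $Z$ is the join of $\mathcal J(Z)=\{\alpha\in\mathcal J\mid\alpha\subseteq Z\}$.

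**Definition 2.2.** A clique $K$ has *type* $B\subseteq\mathcal J$ if $x\mapsto\operatorname{cl}(x)$ is a bijection from $K$ to $B$. A clique of type $\mathcal J$ is called *generating*. By $\Theta(\Gamma)$ we denote the set of pairs $(B,Z)$, with $B\subseteq\mathcal J$ and $Z\in\mathcal L(\Gamma)$, such that
$$\operatorname{cl}(Z\cap K^\perp)=Z\quad\text{for some clique } K \text{ of type } B.$$

In particular, a clique of type $B$ exists if and only if $(B,\operatorname{cl}(\varnothing))\in\Theta(\Gamma)$.

**Lemma 2.3.** *Let $x\in X$ and $Y\subseteq X$.*

1. *If $x\in\operatorname{cl}(Y)\cap Y^\perp$, then $Y^\perp\subseteq x^\perp$.*
2. *If $x\leftrightarrow Y$ and $x\notin\operatorname{cl}(Y)$, then $x\leftrightarrow\operatorname{cl}(Y)$.*
3. *The set $\operatorname{cl}(\varnothing)$ consists of the central vertices.*

*Proof.* Suppose that $x\leftrightarrow Y$ and that $D\subseteq X\setminus x^\perp$ is a non-empty connected set containing a neighbour of every vertex of $Y$. Let $D'$ be the component of $\Gamma(X\setminus x^\perp)$ containing $D$. Let $S$ consist of the vertices outside $D'$ that have a neighbour in $D'$. Then $Y\subseteq S$ and $x\leftrightarrow S$. Both $D'$ and the component of $x$ are full, so $S$ is a minimal separator. Consequently $x\leftrightarrow\operatorname{cl}(Y)$, and in particular $x\notin\operatorname{cl}(Y)$.

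For (1), suppose that $y\in Y^\perp\setminus x^\perp$. Then neither $x$ nor $y$ belongs to $Y$, and taking $D=\{y\}$ gives a contradiction. For (2), take a minimal separator containing $Y$ but not $x$, and let $D$ be one of its full components not containing $x$. Finally, a central vertex lies in every minimal separator, and the converse follows from (1) with $Y=\varnothing$. ∎

We turn to the group $G=G(\Gamma)$. Let $A=G/G'$, let $\bar g$ be the image of $g$ in $A$, and put $R=\mathbb Z[A]$ and $u_x=\bar x-1$. We set $[g,h]=ghg^{-1}h^{-1}$ and regard $G'$ as a left $R$-module, written additively. In any metabelian group, for $w$ in the derived subgroup,
$$[gh,k]=\bar g[h,k]+[g,k],\qquad [g,w]=(\bar g-1)w, \tag{1}$$
$$(\bar k-1)[g,h]+(\bar g-1)[h,k]+(\bar h-1)[k,g]=0. \tag{2}$$

For $g$ in $G$ or in $A$, let $e_x(g)$ be the exponent sum of $x$ in $g$, and let $\operatorname{supp}(g)=\{x\mid e_x(g)\ne0\}$. The *type* of $g$ is $t(g)=\operatorname{cl}(\operatorname{supp}(g))$. Let $A_Y$ be the subgroup of $A$ generated by $Y$. For $S\in\mathcal S(\Gamma)$ put $R_S=\mathbb Z[A/A_S]$. This ring is a domain, and $\bar g-1$ vanishes in it if and only if $t(g)\subseteq S$.

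Consider the group
$$\widehat G(\Gamma)=V\rtimes A,\qquad V=\bigoplus_{(S,C)}R_S,$$
where $S$ runs over $\mathcal S(\Gamma)$ and $C$ over the components of $\Gamma(X\setminus S)$. Let $d_{S,C}\colon\widehat G(\Gamma)\to R_S$ be the coordinate functions, and let $\chi_C$ be the indicator function of $C$. Send $x\in X$ to the element with projection $\bar x$ and coordinates $\chi_C(x)u_x$. For the images of two generators we have
$$d_{S,C}([x,y])=u_xu_y\bigl(\chi_C(y)-\chi_C(x)\bigr). \tag{3}$$
If $x\leftrightarrow y$, then either $\chi_C(x)=\chi_C(y)$ or one of $x,y$ lies in $S$, so (3) vanishes. We obtain a homomorphism $G\to\widehat G(\Gamma)$. The functions $d_{S,C}$ are $R$-linear on $G'$.

The next two lemmas are close to known results: the description of the associated primes of $G'$ in [4], and Timoshenko's embedding of $G$ in a direct product (see [10, §1.1]). We prove them in the form we need. The rewriting of commutators is the one used for Lie algebras in [9].

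Let $\mu$ be a monomial in the elements $u_x$, and let $Y$ be the set of vertices occurring in it. For distinct $x,y\in Y$ put
$$c_\mu(x,y)=\frac{\mu}{u_xu_y}[x,y],$$
and put $c_\mu(x,x)=0$. By (2) we have $c_\mu(x,y)+c_\mu(y,z)=c_\mu(x,z)$. Hence $c_\mu(x,y)$ depends only on the components of $\Gamma(Y)$ containing $x$ and $y$, and vanishes if they coincide.

**Lemma 2.4.** *The homomorphism $G\to\widehat G(\Gamma)$ is injective. In particular, $G'$ is torsion-free.*

*Proof.* The kernel lies in $G'$. Let $0\ne w\in G'$. After multiplying $w$ by an element of $A$, we can write it as a finite sum over distinct monomials:
$$w=\sum_\mu w_\mu,\qquad w_\mu=\sum_y n_{\mu,y}\,c_\mu(x_\mu,y),\qquad n_{\mu,y}\in\mathbb Z.$$
Here $y$ runs over representatives of the components of the graph $\Gamma(Y)$ attached to $\mu$, and $x_\mu$ is one of these representatives. The coefficient of $c_\mu(x_\mu,x_\mu)=0$ is arbitrary, so we arrange that $\sum_y n_{\mu,y}=0$. Then (3) gives
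$$d_{S,C}(w_\mu)=\Bigl(\sum_{y\in C}n_{\mu,y}\Bigr)\mu .$$

Fix $\mu$ with $w_\mu\ne0$, and call $\sum_{y\in C}n_{\mu,y}$ the weight of a set $C$. Choose a maximal $Y'\supseteq Y$ such that $\Gamma(Y')$ has a component of non-zero weight. The total weight is zero, so there are two such components, $C$ and $D$. By maximality, every vertex of $S=X\setminus Y'$ has neighbours in both. Thus $S\in\mathcal S(\Gamma)$.

In $R_S$ the monomials involving no vertex of $S$ are linearly independent, and the others vanish. Therefore $\mu$ occurs in $d_{S,C}(w)$ with a non-zero coefficient. ∎

From now on we regard $G$ as a subgroup of $\widehat G(\Gamma)$.

**Lemma 2.5.** *For every $S\in\mathcal S(\Gamma)$ there is $m_S\in G'$ such that $u_xm_S=0$ for $x\in S$, $m_S\in u_xG'$ for $x\notin S$, and the map $f\mapsto fm_S$ embeds $R_S$ in $G'$.*

*Proof.* Take vertices $p,q$ in different full components, and put $\mu=\prod_{x\notin S}u_x^2$ and $m_S=c_\mu(p,q)$. Clearly $m_S\in u_xG'$ for $x\notin S$. If $x\in S$, then $p$ and $q$ are connected in $\Gamma((X\setminus S)\cup\{x\})$, so $u_xm_S=c_{u_x\mu}(p,q)=0$. For the component $C$ containing $q$, the element $d_{S,C}(m_S)=\mu$ of the domain $R_S$ is non-zero. This gives the last assertion. ∎

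*Remark.* By these lemmas, the centralizers of subsets of $G'$ are exactly the subgroups $\{g\mid\operatorname{supp}(g)\subseteq Z\}$ with $Z\in\mathcal L(\Gamma)$.

Put $\omega_{xy}(g,h)=e_x(g)e_y(h)-e_y(g)e_x(h)$. We say that $g$ and $h$ *weakly commute* if $\omega_{xy}(g,h)=0$ for all distinct non-adjacent $x,y$. For such $x,y$, killing the other generators gives a homomorphism $\rho_{xy}$ of $G$ onto the free metabelian group on $x,y$. Modulo the third term of the lower central series, it takes $[g,h]$ to $[x,y]^{\omega_{xy}(g,h)}$. Hence commuting elements weakly commute. For Lie algebras, this proportionality of coefficients appears in [7].

**Lemma 2.6.** *Let $B\subseteq\mathcal J$, and let $g_\alpha$, $\alpha\in B$, be pairwise weakly commuting elements with $t(g_\alpha)=\alpha$. Then there is a clique $K$ of type $B$ such that*
$$t(h)=\operatorname{cl}(\operatorname{supp}(h)\cap K^\perp)$$
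*for every $h$ weakly commuting with all $g_\alpha$.*

*Proof.* Choose $k_\alpha\in\operatorname{supp}(g_\alpha)$ of type $\alpha$, and let $K$ consist of these vertices. Let $\alpha\ne\beta$, say $\alpha\not\subseteq\beta$. Then $k_\alpha\notin\operatorname{supp}(g_\beta)$, so
$$\omega_{k_\alpha k_\beta}(g_\alpha,g_\beta)=e_{k_\alpha}(g_\alpha)e_{k_\beta}(g_\beta)\ne0 .$$
Hence $k_\alpha\leftrightarrow k_\beta$, and $K$ is a clique.

Suppose that $y\in\operatorname{supp}(h)$ and $y\notin k_\alpha^\perp$. Then $e_y(g_\alpha)e_{k_\alpha}(h)=e_{k_\alpha}(g_\alpha)e_y(h)\ne0$. Consequently $k_\alpha\in\operatorname{supp}(h)\cap K^\perp$ and $y\in\operatorname{supp}(g_\alpha)\subseteq\operatorname{cl}(k_\alpha)$. This proves the formula for $t(h)$. ∎

We shall also use the following elementary fact.

**Lemma 2.7.** *Given finitely many non-constant affine maps from an abelian group to torsion-free abelian groups, there is a point at which none of them vanishes.*

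*Proof.* Restrict the maps to a finitely generated subgroup on which they remain non-constant, and pull them back to some $\mathbb Z^n$. Their zero sets lie in proper affine subspaces of $\mathbb Q^n$. Finitely many such subspaces do not cover $\mathbb Z^n$. ∎

## 3. Homomorphisms and types of elements

A group $G$ *discriminates* a group $H$ if, for every finite set of non-trivial elements of $H$, some homomorphism $H\to G$ kills none of them. In that case every existential sentence true in $H$ is true in $G$.

Let $\Delta$ be a second graph. If $G(\Gamma)$ and $G(\Delta)$ are universally equivalent, then each discriminates the other. Indeed, the existence of a homomorphism from $G(\Gamma)$ to a metabelian group that kills none of finitely many given elements is expressed by an existential sentence.

**Lemma 3.1.** *Let $\psi\colon G(\Gamma)\to G(\Delta)$ be a homomorphism killing none of the elements $m_S$. Then $|\mathcal S(\Gamma)|\le|\mathcal S(\Delta)|$ and $|\mathcal L(\Gamma)|\le|\mathcal L(\Delta)|$. If both are equalities, there is a lattice isomorphism $\pi\colon\mathcal L(\Gamma)\to\mathcal L(\Delta)$ such that*
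$$\pi\mathcal S(\Gamma)=\mathcal S(\Delta),\qquad \pi\Theta(\Gamma)\subseteq\Theta(\Delta),\qquad t(\psi(x))=\pi(\operatorname{cl}(x))\quad(x\in X).$$

*Proof.* For each $S\in\mathcal S(\Gamma)$, use Lemma 2.4 to choose $S'\in\mathcal S(\Delta)$ and $C$ with $d_{S',C}(\psi(m_S))\ne0$. If $x\in S$, then $\overline{\psi(x)}-1$ annihilates this element of the domain $R_{S'}$. If $x\notin S$, then $\overline{\psi(x)}-1$ divides it. Therefore
$$\operatorname{supp}(\psi(x))\subseteq S'\iff x\in S. \tag{4}$$
In particular, $S\mapsto S'$ is injective. For closed $Z$ put
$$\pi Z=\operatorname{cl}\Bigl(\bigcup_{x\in Z}\operatorname{supp}(\psi(x))\Bigr).$$
By (4), $\pi Z\subseteq S'$ if and only if $Z\subseteq S$. Closed sets are intersections of minimal separators, so $\pi Z_1\subseteq\pi Z_2$ if and only if $Z_1\subseteq Z_2$. Both inequalities follow.

Suppose that they are equalities. Then $\pi$ is a lattice isomorphism, and every minimal separator of $\Delta$ has the form $S'$. The closed sets $t(\psi(x))$ and $\pi(\operatorname{cl}(x))$ lie in the same minimal separators, so they coincide. If $S'=\pi Z$, then $Z\subseteq S$ and $\pi S\subseteq S'=\pi Z$. Hence $S'=\pi S$.

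Finally, let a clique $K$ witness $(B,Z)\in\Theta(\Gamma)$. Apply Lemma 2.6 to the elements $\psi(k)$, $k\in K$. We obtain a clique $K'$ of type $\pi B$ such that
$$\pi(\operatorname{cl}(x))=t(\psi(x))\subseteq\operatorname{cl}(\pi Z\cap K'^{\perp})\quad\text{for all }x\in Z\cap K^\perp .$$
The join of the left-hand sides is $\pi Z$. Hence $(\pi B,\pi Z)\in\Theta(\Delta)$. ∎

In the other direction, homomorphisms that preserve types can be deformed into a discriminating family.

**Lemma 3.2.** *Let $\pi\colon\mathcal L(\Gamma)\to\mathcal L(\Delta)$ be an isomorphism with $\pi\mathcal S(\Gamma)=\mathcal S(\Delta)$. For $x\in X$ let $b_x$ be a non-trivial element of $G(\Delta)/G(\Delta)'$ of type $\pi(\operatorname{cl}(x))$. For $N\in\mathbb Z^X$ define a homomorphism $\theta_N$ on $A$ by $\theta_N(\bar x)=b_x^{N_x}$.*

*Let $H\le\widehat G(\Gamma)$. Suppose that for every $N$ there is a homomorphism $\psi_N\colon H\to G(\Delta)$ with $\overline{\psi_N(v,a)}=\theta_N(a)$. Then $G(\Delta)$ discriminates $H$.*

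*Proof.* We have $b_x\in A_{\pi S}$ if and only if $x\in S$. Thus $\theta_N$ induces ring homomorphisms $R_S\to R_{\pi S}$. If $a\notin A_S$, the homomorphism $N\mapsto\theta_N(a)A_{\pi S}$ is non-constant: evaluate it at the unit vector of a vertex in $\operatorname{supp}(a)\setminus S$. Likewise $N\mapsto\theta_N(a)$ is non-constant for $a\ne1$.

Take $h_1,\dots,h_p\in H\setminus V$ and non-zero $w_1,\dots,w_q\in H\cap V$. For each $j$ choose a coordinate $d_j=d_{S_j,C_j}$ with $d_j(w_j)\ne0$. By Lemma 2.7 we can fix $N$ so that $\theta_N$ kills none of the projections of the $h_i$, and keeps distinct the elements of $A/A_{S_j}$ occurring in $d_j(w_j)$, for every $j$. Then $\theta_N(d_j(w_j))\ne0$ in $R_{\pi S_j}$.

Define $\delta_j\colon H\to G(\Delta)'$ by $\delta_j(h)=\theta_N(d_j(h))\,m_{\pi S_j}$. By Lemma 2.5 this is well defined and $\delta_j(w_j)\ne0$. Moreover,
$$\delta_j(hh')=\delta_j(h)+\overline{\psi_N(h)}\,\delta_j(h').$$
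Hence, for any integers $n_1,\dots,n_q$, the formula
$$\psi(h)=\Bigl(\sum_j n_j\delta_j(h)\Bigr)\cdot\psi_N(h)$$
defines a homomorphism $H\to G(\Delta)$. It kills none of the $h_i$. Each $\psi(w_j)$ is a non-constant affine function of $(n_1,\dots,n_q)$ with values in the torsion-free group $G(\Delta)'$. A second application of Lemma 2.7 completes the proof. ∎

## 4. Graphs with a generating clique

We begin with the split group. Decidability for split groups of a similar kind was proved in [2, 3].

**Lemma 4.1.** *For every $\Gamma$, the universal theory of $\widehat G(\Gamma)$ is decidable.*

*Proof.* It suffices to decide solvability of finite systems of equations $w_i=1$ and inequations $w'_l\ne1$ in unknowns $g_j=(v_j,a_j)$, $1\le j\le m$. Put $a=(a_1,\dots,a_m)$. For any word $w$,
$$w(g_1,\dots,g_m)=\Bigl(\sum_jD_jw(a)\,v_j,\ w(a)\Bigr),$$
where the abelianized Fox derivatives $D_jw$ are computable Laurent polynomials over $\mathbb Z$.

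Fix $a$ with $w_i(a)=1$ for all $i$. The tuples $(v_1,\dots,v_m)$ satisfying the equations form an abelian group $U$. It is the direct sum, over the pairs $(S,C)$, of the kernels of the matrix $M(a)=(D_jw_i(a))$ on $R_S^m$.

An inequation with $w'_l(a)\ne1$ holds automatically. Each remaining inequation requires a certain homomorphism $U\to V$ to take a non-zero value. By Lemma 2.7, these requirements can be met simultaneously if and only if none of the homomorphisms is zero. For a given $l$, this means that for some $S$, appending the row $(D_jw'_l(a))$ increases the rank of $M(a)$ over the fraction field of $R_S$.

All these ranks are determined by which minors vanish in the rings $R_S$. Each minor is a fixed Laurent polynomial in $a_1,\dots,a_m$. Whether it vanishes in $R_S$ is determined by which pairs of its monomials coincide modulo $A_S$. Thus the set of $a\in A^m\cong\mathbb Z^{m|X|}$ that extend to a solution is defined by a computable Boolean combination of homogeneous linear equations. Linear algebra over $\mathbb Q$ decides whether this set is empty. ∎

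**Theorem 4.2.** *If $\Gamma$ has a generating clique, then $G(\Gamma)$ is universally equivalent to $\widehat G(\Gamma)$, and its universal theory is decidable.*

*Proof.* Add all central vertices to a generating clique, obtaining a clique $K$. Let $b_x\in A$ be the product of the vertices of $K\cap\operatorname{cl}(x)$. This set contains a vertex of each type in $\mathcal J(\operatorname{cl}(x))$, so $t(b_x)=\operatorname{cl}(x)$. It is non-empty, because $\mathcal J(\operatorname{cl}(x))=\varnothing$ only when $x$ is central.

The homomorphisms $\theta_N$ of Lemma 3.2 take values in $A_K$, and the abelian subgroup $\langle K\rangle\le G(\Gamma)$ maps isomorphically onto $A_K$. Hence the required maps $\psi_N$ exist for $H=\widehat G(\Gamma)$, $\Delta=\Gamma$ and $\pi=\mathrm{id}$. So $\widehat G(\Gamma)$ is discriminated by its subgroup $G(\Gamma)$, and the two groups are universally equivalent. It remains to apply Lemma 4.1. ∎

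## 5. Graphs without a generating clique

We code arithmetic by commutators, an idea that goes back to Mal'cev and was used for metabelian groups in [11]. Without constants, this coding by itself yields only rational numbers. The last relation in (5) below forces them to be integers.

Let $F$ be the free metabelian group on $x_1,x_2$, and let $\omega=\omega_{x_1x_2}$.

**Lemma 5.1.** *Given a polynomial $P$ with integer coefficients, one can effectively construct a positive existential formula $\Phi_P(y,z)$, without constants, having the following properties.*

1. *If $P$ has an integer root, then $\Phi_P$ holds for every pair of elements of every metabelian group.*
2. *If $\Phi_P(y,z)$ holds in $F$ and $\omega(y,z)\ne0$, then $P$ has an integer root.*

*Proof.* By introducing new unknowns, replace $P=0$ by a finite system of equations of the forms
$$\xi_i=1,\qquad\xi_i+\xi_j=\xi_k,\qquad\xi_i\xi_j=\xi_k .$$
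Write $v\approx v'$ for the positive existential formula saying that $v(v')^{-1}=[y,w_1][z,w_2]$, where each of $w_1,w_2$ is a product of three commutators. The formula $\Phi_P$ asserts the existence of elements $g_i,h_i$, one pair for each unknown $\xi_i$, such that
$$[y,g_i]\approx1,\qquad[h_i,z]\approx1,\qquad[g_i,z]\approx[y,h_i],\qquad[g_i,[g_i,z]]\approx1, \tag{5}$$
and such that, for the equations of the three forms respectively,
$$[g_i,z]\approx[y,z],\qquad[g_i,z][g_j,z]\approx[g_k,z],\qquad[g_i,h_j]\approx[g_k,z]. \tag{6}$$

1\. Let $H=\langle y,z\rangle$ be metabelian. The module $H'$ is generated by $[y,z]$, and the third term of the lower central series is
$$\gamma_3H=(\bar y-1)H'+(\bar z-1)H'.$$
So every element of $H'$ has the form $[y^n,z][y,w_1][z,w_2]$ with $w_1,w_2\in H'$, and is a product of three commutators. It follows that $v\approx v'$ whenever $v,v'\in H$ are congruent modulo $\gamma_3H$. If $(\lambda_i)$ is an integer solution of the system, then $g_i=y^{\lambda_i}$ and $h_i=z^{\lambda_i}$ satisfy (5) and (6).

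2\. Now let $A=F/F'$ and $R=\mathbb Z[A]$. The module $F'$ is generated by $[x_1,x_2]$, and is free by (3) with $S=\varnothing$. We identify it with $R$. If $\varepsilon\colon R\to\mathbb Z$ is the augmentation, then $\varepsilon([g,h])=\omega(g,h)$. For $v,v'\in F'$, the relation $v\approx v'$ implies that $v-v'$ lies in the ideal $(\bar y-1,\bar z-1)$, and hence that $\varepsilon(v)=\varepsilon(v')$.

Since $\omega(y,z)\ne0$, the first three relations of (5) give $\bar g_i=\bar y^{\lambda_i}$ and $\bar h_i=\bar z^{\lambda_i}$ in $A\otimes\mathbb Q$, for some $\lambda_i\in\mathbb Q$. By (6), the numbers $\lambda_i$ solve the system. We show that they are integers.

Put $g=g_i$ and write $\lambda_i=r/s$, where $s>0$ and $ps+qr=1$ for some integers $p,q$. The element $c=\bar y^p\bar g^q$ of $A$ satisfies $c^s=\bar y$ and $c^r=\bar g$. Choose $f\in F$ with $\bar f=c$, and put
$$\eta=[f,z],\qquad\nu_n=\frac{c^n-1}{c-1}\in R .$$
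Since $g\in F'f^r$, the identities (1) give $[g,z]\equiv\nu_r\eta$ modulo $\bar z-1$. The last relation of (5) therefore yields
$$(c-1)\nu_r^2\eta\in\bigl((c-1)\nu_s,\ \bar z-1\bigr).$$
The element $c$ has infinite order in $A/\langle\bar z\rangle$, so $c-1$ is not a zero divisor in $R/(\bar z-1)$. Hence $\nu_r^2\eta\in(\nu_s,\bar z-1)$.

The group $Q=A/\langle c,\bar z\rangle$ is finite of order $|\omega(f,z)|$. Let $\eta_0$ be the image of $\eta$ in $\mathbb Z[Q]$. Since $\nu_n$ maps to $n$, we obtain
$$r^2\eta_0\in s\,\mathbb Z[Q]. \tag{7}$$
By (2), $(\bar k-1)\eta\in(c-1,\bar z-1)$ for all $k\in F$. Thus $\eta_0$ is invariant under multiplication by $Q$, so all its coefficients are equal. Their sum is $\varepsilon(\eta)=\omega(f,z)=\pm|Q|$, so their common value is $\pm1$. By (7), $s$ divides $r^2$. Hence $s=1$. ∎

We can now settle the question of decidability.

**Theorem 5.2.** *The universal theory of $G(\Gamma)$ is decidable if and only if $\Gamma$ has a generating clique.*

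*Proof.* In view of Theorem 4.2, assume that there is no generating clique. Fix words in $X$ representing the elements $m_S$. For a polynomial $P$, let $\Psi_P$ be the existential sentence asserting that there is a tuple $\mathbf y=(y_x)_{x\in X}$ with
$$\bigwedge_{x\leftrightarrow x'}[y_x,y_{x'}]=1\ \wedge\ \bigwedge_{S\in\mathcal S(\Gamma)}m_S(\mathbf y)\ne1\ \wedge\ \bigwedge_{x\ne x'}\Phi_P(y_x,y_{x'}).$$
If $P$ has an integer root, then $\Psi_P$ holds in $G(\Gamma)$, with $y_x=x$.

Conversely, suppose that $\Psi_P$ holds. Then $x\mapsto y_x$ defines an endomorphism to which Lemma 3.1 applies with $\Delta=\Gamma$. So $t(y_x)=\pi(\operatorname{cl}(x))$ for an automorphism $\pi$ of $\mathcal L(\Gamma)$. In particular, every element of $\mathcal J$ is the type of some $y_x$.

If all the $y_x$ weakly commuted, Lemma 2.6 would give a generating clique. Hence $\omega_{pq}(y_x,y_{x'})\ne0$ for some $x\ne x'$ and some distinct non-adjacent $p,q$. Positive existential formulas are preserved by homomorphisms. Applying $\rho_{pq}$ and Lemma 5.1(2), we conclude that $P$ has an integer root.

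Thus $\Psi_P$ holds in $G(\Gamma)$ exactly when $P$ has an integer root, and the universal theory is undecidable by [6]. ∎

**Corollary 5.3.** *For a tree $\Gamma$, the universal theory of $G(\Gamma)$ is decidable if and only if at most two vertices have degree greater than one. For a cycle, it is decidable if and only if the length is at most four. In particular, it is undecidable for the path on five vertices and for the pentagon.*

*Proof.* The minimal separators of a tree are the sets $\{x\}$ with $\deg x>1$. If there is at most one, then $|\mathcal J|\le1$ and a generating clique exists. Otherwise $\mathcal J$ consists of these singletons, and the corresponding vertices form a clique exactly when there are two of them.

The minimal separators of a cycle are the pairs of non-adjacent vertices. For the triangle $\mathcal J=\varnothing$, and for the square any edge is a generating clique. In a longer cycle all singletons belong to $\mathcal J$, so there is no generating clique. ∎

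## 6. Universal equivalence in the general case

To apply Lemma 3.2 to two arbitrary graphs, we must construct a homomorphism from the data recorded in $\Theta$. This takes two lemmas. Call $B\subseteq\mathcal J$ a *lower set* if $\mathcal J(\alpha)\subseteq B$ for all $\alpha\in B$.

**Lemma 6.1.** *In any graph one can choose a vertex $r(\alpha)$ of each type $\alpha\in\mathcal J$ so that the following holds. If $B$ is a lower set and $K$ is a clique of type $B$, then $r(B)$ is a clique, and every vertex of $K^\perp$ whose type is not in $B$ lies in $r(B)^\perp$. Consequently, $\operatorname{cl}(Z\cap r(B)^\perp)=Z$ whenever $B$ is a lower set and $(B,Z)\in\Theta$.*

*Proof.* Choose $r(\alpha)$ so that $r(\alpha)\leftrightarrow\alpha_*$ if this is possible, and arbitrarily among the vertices of type $\alpha$ otherwise.

Let $k\in K$ have type $\alpha$. It is adjacent to the vertices of $K$ with types in $\mathcal J(\alpha_*)$, and these have closure $\alpha_*$. By Lemma 2.3(2), $k\leftrightarrow\alpha_*$. Therefore $r(\alpha)\leftrightarrow\alpha_*$.

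It follows that every neighbour $y$ of $k$ whose type is not $\alpha$ is adjacent to $r(\alpha)$. Indeed, if $y\in\alpha$, then $y\in\alpha_*$. If $y\notin\alpha$, then $y\leftrightarrow\alpha$ by Lemma 2.3(2). This proves the assertion about $K^\perp$. Applied twice to a pair of vertices of $K$, it also shows that $r(B)$ is a clique.

For the last assertion, let $K$ witness $(B,Z)\in\Theta$. Replace each vertex of $Z\cap K^\perp$ having a type $\alpha\in B$ by $r(\alpha)$. The resulting set lies in $Z\cap r(B)^\perp$ and still has closure $Z$. ∎

**Lemma 6.2.** *Let $\pi\colon\mathcal L(\Gamma)\to\mathcal L(\Delta)$ be an isomorphism with $\pi\Theta(\Gamma)\subseteq\Theta(\Delta)$. Then there are sets $Y(x)$, $x\in X$, of vertices of $\Delta$ such that:*

1. *$Y(x)$ contains all central vertices of $\Delta$ and has closure $\pi(\operatorname{cl}(x))$;*
2. *if $x\leftrightarrow x'$, then $Y(x)=Y(x')$ or $Y(x)\subseteq Y(x')^\perp$.*

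*Proof.* Fix representatives $r(\alpha)$ in $\Delta$ as in Lemma 6.1. For $x\in X$ put
$$T(x)=\operatorname{cl}(x)\cap x^\perp,\qquad B(x)=\{\alpha\in\mathcal J(\Gamma)\mid\alpha\subseteq T(x)\}.$$
By Lemma 2.3(1),
$$x^\perp\subseteq y^\perp\quad\text{for all }y\in T(x). \tag{8}$$
So $T(x)$ is a clique containing $x$. It contains a clique of type $B(x)$, whence $(B(x),\operatorname{cl}(x))\in\Theta(\Gamma)$. Also $B(x)$ is a lower set. Define
$$Y(x)=\pi(\operatorname{cl}(x))\cap r(\pi B(x))^\perp .$$
The first assertion follows from Lemmas 6.1 and 2.3(3).

Let $x\leftrightarrow x'$, and put $Z=\operatorname{cl}(x)$ and $Z'=\operatorname{cl}(x')$. If $Z=Z'$, then $x^\perp=x'^{\perp}$ by (8), and so $Y(x)=Y(x')$.

Otherwise we may assume that $x\notin Z'$, so that $x\leftrightarrow Z'$ by Lemma 2.3(2). Then $Z_0=Z\cap Z'$ lies in $T(x)$, and by (8) it also lies in $T(x')$. Hence $B_0=\mathcal J(Z_0)$ is contained in $B(x)\cap B(x')$. The clique $K_0=r(\pi B_0)$ has closure $\pi Z_0$, and both $Y(x)$ and $Y(x')$ lie in $K_0^\perp$.

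Take $y\in Y(x)$ and $y'\in Y(x')$. We must show that they are equal or adjacent. There are two cases.

1\. One of $y,y'$ lies in $\pi Z_0$. Then the claim is Lemma 2.3(1), applied to the set $K_0$.

2\. Neither lies in $\pi Z_0$. Then $y\notin\pi Z'$ and $y'\notin\pi Z$, so $Z$ and $Z'$ are incomparable. Hence $x'\leftrightarrow Z$ as well, and the sets $\mathcal J(Z)\setminus B_0$ and $\mathcal J(Z')\setminus B_0$ are non-empty. Take $\alpha$ in the first and $\beta$ in the second. Since $\alpha\not\subseteq Z'$ and $\beta\not\subseteq Z$, these types are incomparable.

A vertex $p$ of type $\alpha$ is adjacent to $x'$ and lies outside $Z'$, so $p\leftrightarrow Z'$ by Lemma 2.3(2). Similarly, $q\leftrightarrow Z$ for a vertex $q$ of type $\beta$. Thus $Z_0\cup\{p,q\}$ is a clique, and $\Gamma$ has a clique of type $B_0\cup\{\alpha,\beta\}$. By hypothesis, $\Delta$ has a clique of type $\pi B_0\cup\{\pi\alpha,\pi\beta\}$.

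This has two consequences. By Lemma 6.1, there is a vertex $q_\beta$ of type $\pi\beta$ with $q_\beta\leftrightarrow K_0$. We fix one for each $\beta$. By two applications of Lemma 2.3(2), every vertex of type $\pi\alpha$ is adjacent to every vertex of type $\pi\beta$.

Since $\alpha$ was arbitrary, $q_\beta\leftrightarrow r(\pi\mathcal J(Z))$. The closure of this set is $\pi Z$, which does not contain $q_\beta$. So $q_\beta\leftrightarrow\pi Z$, and in particular $y\leftrightarrow q_\beta$ for every $\beta$. Also $y\leftrightarrow K_0$. The clique $K_0$ together with all the $q_\beta$ has closure $\pi Z'$, and $y\notin\pi Z'$. Using Lemma 2.3(2) once more, we get $y\leftrightarrow\pi Z'$. Hence $y\leftrightarrow y'$. ∎

**Theorem 6.3.** *Let $\Gamma$ and $\Delta$ be finite graphs. The groups $G(\Gamma)$ and $G(\Delta)$ are universally equivalent if and only if:*

1. *both graphs have a central vertex, or neither does; and*
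2. *there is a lattice isomorphism $\pi\colon\mathcal L(\Gamma)\to\mathcal L(\Delta)$ with $\pi\mathcal S(\Gamma)=\mathcal S(\Delta)$ and $\pi\Theta(\Gamma)=\Theta(\Delta)$.*

*In particular, universal equivalence of these groups is algorithmically decidable.*

*Proof.* Suppose that the groups are universally equivalent. There is a homomorphism $\psi\colon G(\Gamma)\to G(\Delta)$ killing none of the elements $m_S$ and none of the generators, and there is such a homomorphism in the opposite direction. Hence the inequalities of Lemma 3.1 are equalities. Let $\pi$ be the isomorphism attached to $\psi$. We have $\pi\Theta(\Gamma)\subseteq\Theta(\Delta)$, and by symmetry $|\Theta(\Delta)|\le|\Theta(\Gamma)|$. This proves the second condition.

Assume that $\Gamma$ has a central vertex $x_0$ and $\Delta$ has none. By Lemma 2.3(3), $t(\psi(x_0))=\varnothing$, so $w=\psi(x_0)$ is a non-zero element of $G(\Delta)'$. By Lemma 2.4, some coordinate $d_{\pi S,C}(w)$ is non-zero. Take $x\notin S$. Since $\psi(x)$ commutes with $w$, the element $\overline{\psi(x)}-1$ vanishes in $R_{\pi S}$. Then $\pi(\operatorname{cl}(x))\subseteq\pi S$, a contradiction. By symmetry, the first condition holds.

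Conversely, suppose that both conditions hold. Order the vertices of $\Delta$, and let $g_x$ be the product, in this order, of the elements of the set $Y(x)$ from Lemma 6.2. Then $t(g_x)=\pi(\operatorname{cl}(x))$.

Each $Y(x)$ is non-empty. For non-central $x$, its closure is not the least element of $\mathcal L(\Delta)$. For central $x$, it contains a central vertex of $\Delta$. Thus $\bar g_x\ne1$.

If $x\leftrightarrow x'$, then $g_x$ and $g_{x'}$ commute by Lemma 6.2. So $x\mapsto g_x^{N_x}$ defines a homomorphism $\psi_N\colon G(\Gamma)\to G(\Delta)$ for every $N$. By Lemma 3.2, $G(\Delta)$ discriminates $G(\Gamma)$. By symmetry, $G(\Gamma)$ discriminates $G(\Delta)$, and the groups are universally equivalent. ∎

The same criterion holds for Lie algebras. Let $\Bbbk$ be an infinite integral domain. Let $L(\Gamma)$ be the metabelian Lie $\Bbbk$-algebra with generators $X$ and relations $[x,y]=0$ for $x\leftrightarrow y$. The language may be taken with or without the scalar multiplications.

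**Theorem 6.4.** *The algebras $L(\Gamma)$ and $L(\Delta)$ are universally equivalent if and only if the two conditions of Theorem 6.3 hold.*

*Proof.* Put $L=L(\Gamma)$ and $A=L/L'$. The ring $R=\Bbbk[X]$ acts on $L'$ by the adjoint action. Put $u_x=x$ and $R_S=R/(S)$, and let $e_x(g)$ be the coefficient of $x$ in the linear part $\bar g$. Replace $\widehat G(\Gamma)$ by $V\oplus A$ with the bracket
$$[(v,a),(v',a')]=(av'-a'v,\,0).$$
With $\bar g$ in place of $\bar g-1$, identity (2) becomes the Jacobi identity, and (3) is unchanged. The proofs of Lemmas 2.4–2.6 and 3.1 then apply with coefficients in $\Bbbk$, omitting the initial multiplication by an element of $A$ in Lemma 2.4. Each $m_S$ is a Lie monomial, so the sentences that produce $\psi$ involve no scalars. Necessity follows as in Theorem 6.3.

For sufficiency, let $g_x$ be the sum of the elements of $Y(x)$. For $N\in\Bbbk^X$, the map $x\mapsto N_xg_x$ defines a homomorphism $\psi_N\colon L(\Gamma)\to L(\Delta)$. It induces maps $\theta_N$ on $A$ and from $R_S$ to $R_{\pi S}$. If $0\ne f\in R_S$, then $\theta_N(f)$ is a non-zero polynomial in $N$, because $\bar g_x\ne0$ in the domain $R_{\pi S}$ for $x\notin S$. The same is true of $\theta_N(a)$ for $0\ne a\in A$.

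Since $\Bbbk$ is infinite, finitely many non-zero polynomials with coefficients in torsion-free $\Bbbk$-modules are simultaneously non-zero at some point. This replaces Lemma 2.7 in the proof of Lemma 3.2. The maps $\delta_j(h)=\theta_N(d_j(h))\,m_{\pi S_j}$ now satisfy
$$\delta_j([h,h'])=\overline{\psi_N(h)}\,\delta_j(h')-\overline{\psi_N(h')}\,\delta_j(h).$$
They take values in the abelian ideal $L(\Delta)'$, so $\psi_N+\sum_jn_j\delta_j$ is a homomorphism for all $n_j\in\Bbbk$. Choosing first $N$ and then the $n_j$ as in Lemma 3.2, we see that $L(\Delta)$ discriminates $L(\Gamma)$. By symmetry, the algebras are universally equivalent. ∎
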